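\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Poisson Hypothesis without Self-Averaging\\
(A maximum principle for a non-linear Markov process)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rybko and Shlosman on the relaxation
of the non-linear Markov process which describes one node of a large closed
queueing network. The mean queue length is a strictly increasing functional of
the cumulative input, counted backwards in time, and the dynamics conserves
it. We compare the input with its own time shift and deduce from these two
facts that its rate tends to a constant. The self-averaging relation is not
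used. The argument needs only two moments of the service time, and it also
identifies exactly the initial states for which the conclusion holds.

MSC-class: 60K25 (Primary), 60J25, 82C20 (Secondary)
\end{abstract}

\section{Introduction}

A node of a large queueing network receives its customers from many other
nodes, and the resulting flow is usually too complicated to describe. The
Poisson Hypothesis, which goes back to Kleinrock \cite{K}, predicts that one
may replace it by a Poisson flow of constant rate.

The basic test case is a closed network of $M$ identical servers with about
$qM$ customers. The service times are independent copies of a random variable
$\eta$, each server works in the order of arrival, and a served customer moves
to a uniformly chosen server. Here the hypothesis consists of three claims
about the limit $M\to\infty$:

\begin{enumerate}
\item finitely many given servers become independent;
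\item the flow into each of them becomes Poisson, with some rate $\lambda(t)$;
\item $\lambda(t)$ tends, as $t\to\infty$, to a constant $c$ determined by $q$.
\end{enumerate}

Karpelevich and Rybko \cite{KR} proved the first two claims. In the limit each
server is an $M(t)/GI/1$ queue whose input rate equals its own output rate.
The third claim, called \textit{relaxation}, is the main theorem of Rybko and
Shlosman \cite{RS1}. Our purpose is to prove that theorem in a simpler way.

The idea is as follows. Put $\Lambda(t)=\int_0^t\lambda$. Apart from the
influence of the initial state, the mean queue at time $t$ is a functional
$\Phi$ of the function
\[
\Lambda_t(s)=\Lambda(t)-\Lambda(t-s),\qquad s\ge0,
\]
and $\Phi$ is strictly increasing. Customers are conserved, so
$\Phi(\Lambda_t)$ should not depend on $t$. Suppose that the increment
$\Lambda(t)-\Lambda(t-h)$ takes its largest value at some $t$. Then
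$\Lambda_t\ge\Lambda_{t-h}$, and since $\Phi$ has the same value on both
functions, they coincide. So the rate is periodic up to time $t$, and one more
comparison shows that its mean over a period is $c$. To make this a proof we
only have to pass to the limit along a maximizing sequence.

\medskip

Let us describe the earlier work and say what we take from it.

The case of a non-random service time was settled by Stolyar \cite{St}, who
brought stochastic domination into this problem. The proof of the general
theorem in \cite{RS1} rests on the \textit{self-averaging relation}, which
represents the output rate as an average of past input rates. That the
averaging kernel has the right total mass follows there from a combinatorial
theorem on placements of rods. To get relaxation from it, \cite{RS1} also
needs upper and lower bounds on the kernels, a lower bound on the idle
probability, the Lipschitz property of $\lambda$, a perturbed relation for
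non-empty initial states, and a uniform convergence theorem for the $M/GI/1$
queue. Vladimirov, Rybko and Shlosman \cite{VRS} later replaced the rod
theorem by an ergodic argument; their paper does not treat the passage from
self-averaging to relaxation. The study of the stationary finite networks in
\cite{VPRS} takes the theorem of \cite{RS1} as an input. We know of no earlier
proof which avoids self-averaging. None of the statements just listed is used
below.

The monotonicity of $\Phi$, in its non-strict form, is already in
\cite[Sect.~7.1]{RS1}, where it serves to exclude overload by comparison with
a constant rate. Our Lemma \ref{load} is a shorter version of that step. The
construction of a queue from its past is due to Loynes \cite{L}, and it is
combined with a time change of the Poisson flow in \cite{VRS}. Taking a limit
of shifts and applying a maximum principle to it is the device of Feller's
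proof of the renewal theorem \cite[Ch.~XI]{F}. The comparison of a solution of
a non-linear equation with its own shift is known as the sliding method
\cite{BN}. Our contribution is the observation that these devices apply
directly to the conservation law, once $\Phi$ is known to be
\textit{strictly} monotone.

\medskip

Sections \ref{notation} and \ref{main} contain the definitions and the
theorem. The functional $\Phi$ is constructed in Section \ref{functional}.
Section \ref{three} supplies the three lemmas we need, and Section \ref{relax}
finishes the proof. Section \ref{domain} is a supplement, not needed for the
theorem, which gives the sharp condition on the initial state.

\section{Notation}\label{notation}

\textbf{Server.} The service time $\eta$ has density $p$ and hazard rate
$\beta(\tau)=p(\tau)/\Pr\{\eta>\tau\}$. We assume that

\begin{enumerate}
\item $p$ is positive on $[0,\infty)$;
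\item $\beta$ is continuous and bounded by a constant $U$;
\item $\E\eta=1$ and $\E\eta^2<\infty$.
\end{enumerate}

All three are contained in the conditions 1--6 of \cite[Sect.~2]{RS1}, where
$\beta(\tau)$ is denoted by $p_\tau(0)$.

\textbf{Configurations.} The server is either idle, $\omega=\mathbf 0$, or in
a configuration $\omega=(n,\tau)$. Here $n\ge1$ customers are present, and the
one in service has been served for time $\tau\ge0$. The configuration space
$\Omega$ is thus a disjoint union of a point and of half-lines, with the
corresponding topology. We write $N(\omega)=n$ and
$\beta(\omega)=\beta(\tau)$, and put $N(\mathbf 0)=\beta(\mathbf 0)=0$. The
function $\beta$ is bounded and continuous on $\Omega$.

\textbf{States and observables.} A state is a probability measure $\nu$ on
$\Omega$. Its mean queue is $N(\nu)=\int N\,d\nu$. Let $V$ be the time needed
to serve all the customers of a configuration drawn from $\nu$. Given
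$(n,\tau)$, it is the sum of $n$ independent terms: $n-1$ copies of $\eta$,
and one term distributed as $\eta-\tau$ conditioned on $\eta>\tau$. The
expected service time of the state is $S(\nu)=\E V$.

\textbf{Input and output flows.} Let the server start in the state $\nu$ and
receive an independent Poisson flow of rate $\lambda(t)$, $t\ge0$. Denote by
$\mu_t$ its state at time $t$. The output rate is $b(t)=\int\beta\,d\mu_t$,
and counting arrivals and departures gives
\begin{equation}\label{balance}
N(\mu_t)=N(\nu)+\int_0^t\bigl(\lambda(x)-b(x)\bigr)\,dx .
\end{equation}
The evolution $\mu_t$ is called the \textit{non-linear Markov process} (NMP)
if $\lambda(t)=b(t)$ for all $t$. In that case
\begin{equation}\label{nmp}
0\le\lambda(t)=\int\beta\,d\mu_t\le U,\qquad N(\mu_t)=N(\nu).
\end{equation}
Under the conditions of \cite{RS1} the equation $\lambda=b$ has exactly one
solution \cite{KR}. We do not use this fact, since our argument applies to any
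solution.

\textbf{Stationary states.} We use two classical facts about the $M/GI/1$
queue with a constant input rate $c\in[0,1)$; see \cite{L,A}. First, it has a
unique stationary state $\nu_c$, which is the state at time $0$ of the queue
started empty at time $-\infty$. Second, by the Pollaczek--Khinchine formula,
\[
N(\nu_c)=c+\frac{c^2\,\E\eta^2}{2(1-c)} .
\]
So $c\mapsto N(\nu_c)$ is an increasing bijection from $[0,1)$ onto
$[0,\infty)$. Applying (\ref{balance}) to the stationary queue, we get
\begin{equation}\label{rate}
\int\beta\,d\nu_c=c .
\end{equation}

\section{Main result}\label{main}

The following is Theorem 1 of \cite{RS1}, with fewer conditions on $\eta$.

\begin{theorem}\label{T}
Let $\eta$ satisfy the conditions 1--3, and let $\nu$ be a state with
\[
q=N(\nu)<\infty,\qquad S(\nu)<\infty .
\]
Define $c\in[0,1)$ by $N(\nu_c)=q$. Then for the NMP started from $\nu$
\[
\lambda(t)\to c\quad\text{and}\quad\mu_t\to\nu_c\ \text{weakly},
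\qquad\text{as }t\to\infty .
\]
\end{theorem}

If $\E(\eta-\tau\mid\eta>\tau)\le\bar C$ for all $\tau$, then
$S(\nu)\le\bar C N(\nu)$, so in this case the theorem covers every state with
a finite mean queue.

From now on $\nu$, $\lambda$, $\mu_t$, $q$ and $c$ are as in the theorem.

\section{The mean queue as a functional of the input}\label{functional}

In this section we realize the queues with all possible inputs on one
probability space. The moment of observation is always $0$, and the customers
are numbered from the most recent one backwards.

\subsection{Empty initial state}

A \textit{profile} is a continuous non-decreasing function
$a:[0,\infty)\to[0,\infty)$. The value $a(s)$ is to be the mean number of
arrivals during the last $s$ units of time. Inequalities between profiles and
limits of profiles are understood pointwise. A constant rate $m$ corresponds
to the profile $\ell_m(s)=ms$.

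Let $0<\xi_1<\xi_2<\dots$ be a Poisson process of rate one, and let
$\eta_1,\eta_2,\dots$ be copies of $\eta$, independent of it and of each
other. Put $\eta_{k,j}=\eta_k+\dots+\eta_j$. Given a profile $a$, customer $j$
has service time $\eta_j$ and arrives at the moment $-s_j$, where
\[
s_j=\inf\{s\ge0:\ a(s)>\xi_j\}.
\]
If $s_j=\infty$, there is no such customer. For $s>0$ we have
\begin{equation}\label{inverse}
s_j<s\iff\xi_j<a(s),
\end{equation}
so the arrivals form a Poisson flow with the required means.

The customers are served in decreasing order of their numbers. The exit time
$y_k$ of customer $k$ obeys the Lindley recursion
$y_k=\eta_k+\max\{-s_k,y_{k+1}\}$, and for a server which was empty in the
remote past this gives
\begin{equation}\label{exit}
y_k=\sup_{j\ge k}\,(\eta_{k,j}-s_j).
\end{equation}
Customer $k$ is present at time $0$ if $y_k>0$. By (\ref{inverse}), the number
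of customers present is
\begin{equation}\label{n}
n(a)=\#\{k\ge1:\ \xi_j<a(\eta_{k,j})\text{ for some }j\ge k\}.
\end{equation}
If $n=n(a)$ is finite and positive, then customer $n$ is in service and the
configuration is $\omega(a)=(n,\eta_n-y_n)$. If $n(a)=0$, then
$\omega(a)=\mathbf 0$. We define
\[
\Phi(a)=\E\,n(a).
\]

Formula (\ref{n}) shows that $n(a)$, and hence $\Phi(a)$, is
\textit{non-decreasing in} $a$. For $0\le m<1$ the law of $\omega(\ell_m)$ is
$\nu_m$, and for every constant $C\ge0$
\begin{equation}\label{affine}
\Phi(\ell_m+C)=N(\nu_m)+C .
\end{equation}
Indeed, all the customers with $\xi_k<C$ are counted in $n(\ell_m+C)$, and
their mean number is $C$. For the remaining customers the pairs
$(\xi_k-C,\eta_k)$ form a copy of the original sequence.

\subsection{General initial state}

For a continuous non-decreasing function $G$ on $\mathbb R$ and
$t\in\mathbb R$ we denote by $G_t$ the profile
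\[
G_t(s)=G(t)-G(t-s).
\]
Let $\Lambda(t)=\int_0^t\lambda(x)\,dx$ for $t\ge0$, and $\Lambda(t)=0$ for
$t<0$. For $t>0$ the profile $\Lambda_t$ describes the input of our NMP during
$[0,t]$, moved to $[-t,0]$. It produces the customers $1,\dots,K$, where
\[
K=K(t)=\#\{j:\ \xi_j<\Lambda(t)\}.
\]

Independently of all $\xi_j,\eta_j$, draw a configuration from $\nu$, together
with the remaining service times of its customers. Let $n_0$ be the number of
these initial customers; their total work is $V$. Put them into the server at
the moment $-t$, and call the resulting configuration at time $0$ by the name
$\omega_t$. \textit{The law of $\omega_t$ is $\mu_t$.} (The family $\omega_t$
is a coupling of the states $\mu_t$, not a trajectory of the queue.)

The last initial customer leaves at the moment $V-t$. By the Lindley
recursion, the exit time of customer $k\le K$ becomes
\begin{equation}\label{exit2}
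y_k'=\max\{y_k,\ V-t+\eta_{k,K}\}.
\end{equation}
In particular $n(\Lambda_t)\le N(\omega_t)$. Since $\E N(\omega_t)=q$ by
(\ref{nmp}), and $\Lambda_t=0$ for $t\le0$, we obtain
\begin{equation}\label{sub}
\Phi(\Lambda_t)\le q\qquad\text{for all }t\in\mathbb R .
\end{equation}

\section{Three technical statements}\label{three}

The first lemma concerns the functional $\Phi$ alone.

\begin{lemma}\label{Phi}
Let $\bar a=\ell_\theta+C$ with $0<\theta<1$ and $C\ge0$, and let all the
profiles below be bounded above by $\bar a$.

$i)$ If $a^i\to a$, then $\omega(a^i)\to\omega(a)$ almost surely, and
$\Phi(a^i)\to\Phi(a)$.

$ii)$ If $a\le a'$ and $\Phi(a)=\Phi(a')$, then $a=a'$.
\end{lemma}

\begin{proof}
All the queue lengths involved are at most $n(\bar a)$, which is integrable by
(\ref{affine}). By the strong law of large numbers there is an a.s.\ finite
$J$ such that
\begin{equation}\label{J}
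\xi_j>\bar a(\eta_{1,j})\qquad\text{for all }j>J .
\end{equation}
Hence, for all our profiles at once, the indices $j>J$ can be dropped from
(\ref{n}), and also from (\ref{exit}) whenever $y_k>0$.

$i)$ Almost surely $\xi_j\ne a(s)$ for all $j$ and all $s>0$ which are
rational or of the form $\eta_{k,j}$. For each such pair $j,s$ the
inequalities $\xi_j<a^i(s)$ and $\xi_j<a(s)$ are equivalent when $i$ is large.
Taking $s=\eta_{k,j}$ with $k\le j\le J$, we see that $n(a^i)=n(a)$ for large
$i$. Taking $s$ rational, we see from (\ref{inverse}) that each $s_j$
converges in $[0,\infty]$ to its value for $a$. Then so does each $y_k$ with
$k\le n(a)$. Thus $\omega(a^i)\to\omega(a)$, and $\Phi(a^i)\to\Phi(a)$ by
dominated convergence.

$ii)$ Suppose that $a\ne a'$, and consider the events
\[
E_1=\{a(\eta_1)<\xi_1<a'(\eta_1)\},\qquad
E_2=\{\xi_j>\bar a(\eta_{1,j})\text{ for all }j\ge2\}.
\]
The first says that $(\eta_1,\xi_1)$ lies in a non-empty open subset of the
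positive quadrant, so $\Pr(E_1)>0$ because $p>0$. Now condition on all the
$\eta_j$, on $\xi_1$, and on all the gaps $\xi_{j+1}-\xi_j$ with $j\ge2$.
These data determine $E_1$. By (\ref{J}), the event $E_2$ occurs as soon as
the remaining gap $\xi_2-\xi_1$ exceeds a finite threshold determined by the
data. That gap is exponential and independent of them, so
$\Pr(E_1\cap E_2)>0$. On $E_1\cap E_2$ customer $1$ is counted in $n(a')$ but
not in $n(a)$. Therefore $\Phi(a)<\Phi(a')$.
\end{proof}

The second lemma provides such a bound $\bar a$ for the profiles of the NMP.

\begin{lemma}\label{load}
For every $\theta\in(c,1)$ there is a constant $C$ such that
$\Lambda_t\le\ell_\theta+C$ for all $t$.
\end{lemma}

\begin{proof}
We have $\Phi(\ell_\theta)=N(\nu_\theta)>q$. By Lemma \ref{Phi}$\,i)$ there is
an $L$ with $\Phi(\min\{\ell_\theta,\theta L\})>q$. Given $r\le t$, let $x$ be
a point of $[r,t]$ where $\Lambda(x)-\theta x$ is maximal. If $x\ge r+L$, then
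$\Lambda_x(s)\ge\theta s$ for $s\le L$, so
$\Lambda_x\ge\min\{\ell_\theta,\theta L\}$, contrary to (\ref{sub}). Hence
$x<r+L$, and
\[
\Lambda(t)-\Lambda(r)\le\theta(t-x)+\Lambda(x)-\Lambda(r)\le\theta(t-r)+UL .
\]
So $C=UL$ will do.
\end{proof}

We fix such $\theta$ and $C$, and put $\bar a=\ell_\theta+C$. The third lemma
says that the initial state is forgotten. It is the only place where the
condition $S(\nu)<\infty$ enters.

\begin{lemma}\label{forget}
Almost surely $\omega_t=\omega(\Lambda_t)$ for all large $t$. Moreover,
\begin{equation}\label{conserv}
\Phi(\Lambda_t)\to q\qquad\text{as }t\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda(t)\le\theta t+C$, the strong law of large numbers gives
$\limsup_{t\to\infty}\eta_{1,K(t)}/t\le\theta<1$. So a.s.\ $V+\eta_{1,K}<t$
for all large $t$. For such $t$ the initial customers are gone by time $0$,
and the second term in (\ref{exit2}) is negative. This proves the first claim.

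For the second we need an integrable majorant. Let $k\le K$. Since $s_K<t$,
the relations (\ref{exit}) and (\ref{exit2}) give $y_k'\le y_k+V$. Thus, if
$y_k'>0$, then $s_j<\eta_{k,j}+V$ for some $j\ge k$, and by (\ref{inverse})
\[
\xi_j<\Lambda_t(\eta_{k,j}+V)\le\bar a(\eta_{k,j})+V .
\]
Consequently $N(\omega_t)\le n_0+n(\bar a+V)$ for all $t$. By (\ref{affine})
and the independence of $V$, the mean of the right-hand side is
$q+N(\nu_\theta)+C+S(\nu)<\infty$. Dominated convergence now yields
$q-\Phi(\Lambda_t)=\E\,[N(\omega_t)-n(\Lambda_t)]\to0$.
\end{proof}

\section{Monotonicity $\Longrightarrow$ relaxation}\label{relax}

\subsection{The maximum principle}

\begin{proposition}\label{slide}
For every $h>0$ we have $\Lambda_t(h)\to ch$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Define $m$ by $mh=\limsup_{t\to\infty}\Lambda_t(h)$, and choose
$t_i\to\infty$ with $\Lambda_{t_i}(h)\to mh$. The function $\Lambda$ is
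Lipschitz by (\ref{nmp}). By the Arzel\`a--Ascoli theorem we may assume that
$\Lambda(t_i+x)-\Lambda(t_i)$ converges for all $x\in\mathbb R$ to a
continuous non-decreasing function $G(x)$. Then $\Lambda_{t_i+x}\to G_x$. From
Lemma \ref{load}, Lemma \ref{Phi}$\,i)$, relation (\ref{conserv}) and the
definition of $m$ we get, for all $x\in\mathbb R$,
\begin{equation}\label{limit}
G_x\le\bar a,\qquad\Phi(G_x)=q,\qquad G_x(h)\le G_0(h)=mh .
\end{equation}

For $s\ge0$ there is the identity
\begin{equation}\label{id}
G_0(s)-G_{-h}(s)=G_0(h)-G_{-s}(h),
\end{equation}
both sides being equal to $G(0)-G(-s)-G(-h)+G(-s-h)$. By (\ref{limit}) the
right-hand side is non-negative. So the profiles $G_0$ and $G_{-h}$ are
ordered, while $\Phi$ equals $q$ on both. By Lemma \ref{Phi}$\,ii)$ they
coincide. Now (\ref{id}) says that $G_{-s}(h)=mh$ for all $s\ge0$. In other
words, the function $G(x)-mx$ has period $h$ on $(-\infty,0]$.

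Being continuous and periodic, this function attains its minimum and its
maximum over $(-\infty,0]$, at points $u$ and $v$ respectively. This means that
\[
G_u\le\ell_m\le G_v .
\]
Since $G_v\le\bar a$, we have $m\le\theta<1$. Applying $\Phi$, we find
$q\le N(\nu_m)\le q$, so $m=c$.

The same argument applies if $mh$ is defined as the lower limit. The last
inequality in (\ref{limit}) is then reversed, so $G_0$ and $G_{-h}$ are again
ordered, and again $m=c$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T}}

Proposition \ref{slide} says that $\Lambda_t\to\ell_c$. By Lemmas
\ref{Phi}$\,i)$ and \ref{forget}, $\omega_t\to\omega(\ell_c)$ almost surely
along any sequence $t\to\infty$. Hence $\mu_t\to\nu_c$ weakly. Since $\beta$
is bounded and continuous, (\ref{nmp}) and (\ref{rate}) give
\[
\lambda(t)=\int\beta\,d\mu_t\ \longrightarrow\ \int\beta\,d\nu_c=c .
\]
The theorem is proved. \rule{0.5em}{0.5em}

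\section{The exact domain of validity}\label{domain}

It is shown in \cite{RS2}, for certain integer-valued service times, that
relaxation can fail when $S(\nu)=\infty$: the customers accumulate at rare
servers which stay blocked for a very long time. Under our conditions 1--3
this effect can be measured exactly.

\begin{proposition}
Let $N(\nu)=N(\nu_c)<\infty$, with no assumption on $S(\nu)$. The conclusion
of Theorem \ref{T} holds if and only if
\begin{equation}\label{tail}
t\,\Pr\{V>t\}\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Assume (\ref{tail}), and put $D_t=N(\omega_t)-n(\Lambda_t)$. The first claim
of Lemma \ref{forget} used only that $V<\infty$, so $D_t\to0$ a.s. We have to
show that $\E D_t\to0$; the rest of the proof is unchanged. Fix
$\gamma\in(\theta,1)$ and let $B_t=\{V>(1-\gamma)t\}$. Since $D_t\le n_0+K$
and $K$ is independent of $V$,
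\[
\E[D_t;B_t]\le\E[n_0;B_t]+Ut\Pr(B_t)\to0 .
\]
Outside $B_t$ the initial customers are gone. By (\ref{exit2}), each customer
$k$ counted in $D_t$ then has $\eta_{k,K}>\gamma t$, whence
$\xi_K<\theta t+C\le(\theta/\gamma)\eta_{k,K}+C$. So outside $B_t$ we have
$D_t\le n(\ell_{\theta/\gamma}+C)$, and dominated convergence applies.

Conversely, let the conclusion hold. If $c=0$, then $V=0$. Otherwise
$\Lambda(t)/t\to c>0$. When $V>t$, all the $K$ new customers are still
present, so for every $R>0$
\[
\Lambda(t)\Pr\{V>t\}\le\E[N(\omega_t);V>t]
\le R\Pr\{V>t\}+q-\int\min\{N,R\}\,d\mu_t .
\]
Letting $t\to\infty$ and then $R\to\infty$, we obtain (\ref{tail}).
\end{proof}

\section{Conclusions}

Relaxation in the symmetric closed network follows from the conservation of
the mean queue and from its strict monotonicity in the cumulative input. We
never need the non-linear dynamics to preserve an order between states,
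because we compare a single trajectory with itself at two different times.

Each condition on the service time has a separate role. The second moment
makes $N(\nu_c)$ finite. The positivity of the density makes the monotonicity
strict. The conditions on the hazard rate give the compactness of the shifts
of $\Lambda$, and they turn the convergence of the states into the convergence
of the rate.

\end{document}
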